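\documentclass[twocolumn,aps,prb]{revtex4-1}
\usepackage{amssymb,amsmath}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Color locking and logarithmic corrections in the disordered $N$-color Ashkin-Teller model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The disorder-rounded transition of the two-dimensional $N$-color Ashkin-Teller model is usually
identified with the critical point of $N$ decoupled disordered Ising models, logarithmic corrections
included. We show that this identification fails for every positive four-spin coupling. An exact
inequality, valid for any disorder strength, temperature, and system size, bounds the fluctuations of the
energy difference between two colors. It forces the energies of different colors to become perfectly
correlated whenever the specific heat diverges. A second exact inequality rules out the decoupled Ising
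exponents themselves once the four-spin coupling reaches the two-spin coupling. At weak coupling the
exponents are those of the Ising model, and we derive the modified corrections by renormalization-group
methods. The specific heat grows as $\ln\ln L+2(1-1/N)\ln\ln\ln L$, and the polarization decays as
$L^{-1/4}(\ln L)^{1/8}(\ln\ln L)^{1/4}$. The crossover functions saturate the exact bound. They also account,
without adjustable parameters, for three anomalous effective exponents found in published simulations.
\end{abstract}

\maketitle

\section{Introduction}
\label{Intro}

The Imry-Ma argument \cite{ImryMa} and the Aizenman-Wehr theorem \cite{AW} forbid a latent heat in
two-dimensional systems with quenched random-$T_c$ disorder. They do not identify the critical point that
replaces a first-order transition. Does it belong to a known universality class? Does it retain any memory of the
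interaction that made the clean transition discontinuous?

The standard test case is the $N$-color Ashkin-Teller model,\cite{AT,GrestWidom,Fradkin} a set of $N$ Ising models
with energy-energy interactions whose clean transition is of first order for $N>2$. Extending the two-color
analysis of Dotsenko and Dotsenko,\cite{DD84} Murthy \cite{Murthy} and Cardy \cite{Cardy} showed that disorder
turns the renormalization-group flow back to the decoupled Ising fixed point. Early simulations instead
reported nonuniversal exponents.\cite{Bellafard} Zhu, Wan, Narayanan, Hoyos, and Vojta \cite{Zhu} then simulated much
larger three-color systems. They concluded that the critical behavior is universal, that the colors decouple, and
that the logarithmic corrections follow those of the disordered Ising model.\cite{DD83,Ludwig,HTPV}
Further simulations supported this conclusion.\cite{IbrahimVojta}

Cardy allowed for ``log-log'' modifications of the Ising laws. Dudka and Fedorenko \cite{DF} later obtained the
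asymptotic running couplings and found leading thermal singularities that coincide with those of the disordered Ising
model. More recently, a line of fixed points has been proposed on the basis of scattering theory,\cite{Delfino} and there
has been rigorous progress on a single Ising model with weak random bonds.\cite{OpenAI}

Here we show that the decoupled picture is incomplete, and we correct it. There are three results.
\begin{enumerate}
\item For every $N\ge2$ and every positive four-spin coupling, the specific heat associated with the energy
\emph{difference} of two colors is bounded, see (\ref{eq:main}). For decoupled Ising models, clean or disordered,
it diverges. Moreover, a divergent total specific heat implies that the correlation coefficient of the two energies tends
to one. We call this color locking.
\item If the four-spin coupling is at least as large as the two-spin coupling, the exponents of $N$ decoupled
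Ising models are impossible, see (\ref{eq:strong}).
\item In the basin of the Ising fixed point, the logarithmic corrections contain additional universal factors, some of
which depend on $N$, see Table \ref{tab}.
\end{enumerate}
The first two results are rigorous and hold at any disorder strength. The third is a replica
renormalization-group calculation, with the same status as Refs.\ \onlinecite{Cardy,Ludwig}. Its exponents are
not changed by higher loop orders.

Section \ref{Model} defines the model and recalls the flow equations. The exact inequalities are proved in
Sec.\ \ref{Exact}. In Sec.\ \ref{Results}, we derive the critical behavior and compare it with the data of
Ref.\ \onlinecite{Zhu}. Section \ref{Conclusions} discusses generalizations, and two appendices contain technical steps.

\section{Model and theory}
\label{Model}

Each site $i$ of a periodic $L\times L$ square lattice carries spins $S_i^\alpha=\pm1$ with colors
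$\alpha=1,\dots,N$. For a nearest-neighbor bond $b=\langle ij\rangle$, we write
$s_b^\alpha=S_i^\alpha S_j^\alpha$. The Hamiltonian is
\begin{equation}
H=-\sum_b J_b\sum_\alpha s_b^\alpha-\sum_b K_b\sum_{\alpha<\alpha'}s_b^\alpha s_b^{\alpha'} .
\label{eq:H}
\end{equation}
The couplings $J_b$ and $K_b$ are the same for all colors and lie between two positive constants. They may be random, and
bonds or sites may be removed at random, in which case sums run over the remaining bonds. The disorder distribution has
the symmetries of the lattice. This covers all disordered Ashkin-Teller models of Ref.\ \onlinecite{Zhu}. We write
$\epsilon=K_b/J_b$ if this ratio is uniform. The symbols $\langle\ldots\rangle$, $\Var$, and $\Cov$ refer to the thermal
average in one sample, and $[\ldots]$ is the disorder average.

The finite-size scaling forms used in Ref.\ \onlinecite{Zhu} for the specific heat, the magnetization, the susceptibility,
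and a dimensionless ratio $R$ at $T_c$ are
\begin{equation}
\begin{aligned}
C&\sim\ln\ln L, & M&\sim L^{-1/8},\\
\chi&\sim L^{7/4}, & dR/dT&\sim L(\ln L)^{-1/2},
\end{aligned}
\label{eq:old}
\end{equation}
with relative corrections of order $1/\ln L$ to the last three. The polarization
$M_p=[\langle|L^{-2}\sum_iS_i^1S_i^2|\rangle]$ was taken to scale as $M^2$.

For weak coupling and weak disorder, the disorder average is performed with $n\to0$ replicas. This gives $Nn$
critical Ising models, labeled by $p=(a,\alpha)$ where $a$ is the replica index. We normalize their energy operators
by $\langle\mathcal E_p(0)\mathcal E_p(r)\rangle=r^{-2}$. The marginal perturbations multiply the Boltzmann weight by
\begin{equation}
\exp\Big(\sum_{p<q}\frac{u_{pq}}{2\pi}\int d^2x\,\mathcal E_p\mathcal E_q\Big),
\label{eq:action}
\end{equation}
where $u_{pq}=g+\Delta$ within a replica and $u_{pq}=\Delta$ between replicas. No other pattern is allowed, because the colors can be
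permuted in each replica separately. (The perturbative fixed line of Ref.\ \onlinecite{Delfino} requires
color-dependent couplings between replicas, so it lies outside this space.)

The operator product expansion gives $du_{pq}/d\ell=\sum_{k\ne p,q}u_{pk}u_{kq}$ at one loop, where $e^\ell$ is the length scale. For
$n\to0$, these are Cardy's equations,\cite{Cardy}
\begin{equation}
\begin{aligned}
dg/d\ell&=g\,\{(N-2)g-2\Delta+r_g\},\\
d\Delta/d\ell&=\Delta\,\{2(N-1)g-2\Delta+r_\Delta\}.
\end{aligned}
\label{eq:flow}
\end{equation}
The terms $r_g$ and $r_\Delta$ collect all higher orders and are $O((g+\Delta)^2)$. The prefactors $g$ and $\Delta$ are present
at every order. Indeed, $g=0$ is protected by the permutation symmetry of all $Nn$ copies, and $\Delta=0$ by the independence of the
replicas.

\section{Exact inequalities}
\label{Exact}

\subsection{Observables}

Given real numbers $h_b$, let $X^\alpha=\sum_bh_bs_b^\alpha$. Its color-even and color-odd variances are
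\begin{equation}
\begin{aligned}
V_+&=\Var X^1+(N-1)\Cov(X^1,X^2),\\
V_-&=\Var X^1-\Cov(X^1,X^2).
\end{aligned}
\end{equation}
By color symmetry, $V_+=\Var(\sum_\alpha X^\alpha)/N$ and $V_-=\Var(X^1-X^2)/2$.

For $h_b=J_b/T$, the quantity $-TX^\alpha$ is the exchange energy of color $\alpha$. With this choice we define two specific heats,
$C_\pm=[V_\pm]/L^2$. At $\epsilon=0$, both equal the specific heat of one Ising model. The local version of $C_-$ is
\begin{equation}
D_{bb'}=\tfrac12\langle(s_b^1-s_b^2)(s_{b'}^1-s_{b'}^2)\rangle .
\end{equation}
At $\epsilon=0$, this is the connected Ising energy correlation function. Finally, we define
\begin{equation}
G_k(i,j)=\Big\langle\prod_{\alpha=1}^kS_i^\alpha S_j^\alpha\Big\rangle ,
\end{equation}
so that $G_1$ and $G_2$ are the spin and polarization correlations.

We will use the Griffiths inequalities.\cite{GKS} Let $\sigma_A$ denote a product of Ising spins. For a weight
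$\exp(\sum_Aj_A\sigma_A)$ with all $j_A\ge0$, they state that $\langle\sigma_A\rangle\ge0$ and
$\Cov(\sigma_A,\sigma_{A'})\ge0$. In particular, $\langle\sigma_A\rangle$ is nondecreasing in every coupling.

\subsection{Bound on color-odd energy fluctuations}

\emph{In every sample, at every temperature, and for all real $h_b$ and $\lambda$,}
\begin{equation}
V_-\le\lambda^2V_++(1-\lambda)^2\,\frac TN\sum_b\frac{h_b^2}{K_b}.
\label{eq:basic}
\end{equation}

To prove this, let $\|\phi\|^2=T\sum_b\phi_b^2/K_b$, and let
\[
z(\phi)=\sum_{\{S_i\}}\exp\sum_b(J_b/T+\phi_b)s_b>0
\]
be the partition function of a single color. Up to a constant, the four-spin term of $-H$ on bond $b$ is
$K_b(\sum_\alpha s_b^\alpha)^2/2$. A Gaussian integral therefore decouples it. With sources
$\sum_{\alpha,b}h_b^\alpha s_b^\alpha$ added to $-H/T$, the partition function is, up to a constant factor,
\begin{equation}
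Z(h^1,\dots,h^N)=\int d\phi\;e^{-\|\phi\|^2/2}\prod_\alpha z(\phi+h^\alpha).
\label{eq:HS}
\end{equation}
Choose $h^\alpha=c_\alpha h$ with $\sum_\alpha c_\alpha=0$, and put $|c|^2=\sum_\alpha c_\alpha^2$. Define
$\psi_\alpha=\phi+(1-\lambda)c_\alpha h$. The cross terms cancel in the sum over colors, so
\[
\frac1N\sum_\alpha\|\psi_\alpha\|^2=\|\phi\|^2+Q,\qquad Q=\frac{(1-\lambda)^2|c|^2\|h\|^2}{N}.
\]
The integrand of (\ref{eq:HS}) thus equals
\[
e^{Q/2}\prod_\alpha\Big\{e^{-\|\psi_\alpha\|^2/2}\,z(\psi_\alpha+\lambda c_\alpha h)^N\Big\}^{1/N}.
\]
We apply H\"older's inequality and use $\psi_\alpha$ as the integration variable in the $\alpha$th factor. This yields
\begin{multline}
\ln Z(c_1h,\dots,c_Nh)\\
\le\frac Q2+\frac1N\sum_\alpha\ln Z(\lambda c_\alpha h,\dots,\lambda c_\alpha h).
\label{eq:holder}
\end{multline}
The two sides agree at $c=0$. Their linear terms in $c$ vanish because $\sum_\alpha c_\alpha=0$. The quadratic term is
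$|c|^2V_-/2$ on the left and $Q/2+\lambda^2|c|^2V_+/2$ on the right. Comparing the two proves (\ref{eq:basic}).

For $\lambda=0$, inequality (\ref{eq:holder}) is the Gaussian domination of Fr\"ohlich, Simon, and Spencer,\cite{FSS} applied to the
color index rather than to a lattice direction. The same case can be read as the bound on a conditional covariance
that is used in stochastic localization.\cite{EAM} We are not aware of an earlier application to the critical behavior of
(\ref{eq:H}).

\subsection{Color locking}
\label{Locking}

Set $h_b=J_b/T$ in (\ref{eq:basic}) and average over the disorder. The result is
$C_-\le\lambda^2C_++(1-\lambda)^2C_*$ with
\begin{equation}
C_*=\frac1{NTL^2}\Big[\sum_b\frac{J_b^2}{K_b}\Big].
\end{equation}
For uniform $\epsilon$, we have $C_*=2\bar J/(N\epsilon T)$, where $\bar J$ is the mean coupling with missing bonds counted as zero.
Minimizing over $\lambda$ gives our central inequality,
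\begin{equation}
\frac1{C_-}\ \ge\ \frac1{C_+}+\frac1{C_*}.
\label{eq:main}
\end{equation}
In particular, $C_-\le C_*$ for all $L$. Consider, for instance, the main three-color system of Ref.\ \onlinecite{Zhu}
(vacancy concentration $0.3$, $J=1$, $\epsilon=0.5$, $T_c=1.9347$). Its $C_-$ can never exceed $0.34$ per lattice site.

The bound does not rely on cancellations between different distances. Let $t_b=s_b^1s_b^2$, so that
\[
D_{bb'}=\tfrac12\langle(1-t_b)(1-t_{b'})s_b^1s_{b'}^1\rangle,
\]
and fix all products $S_i^1S_i^2$. The terms of $-H$ that still depend on $S^1$ are
$(1+t_b)s_b^1(J_b+K_b\sum_{\alpha\ge3}s_b^\alpha)$. All remaining couplings are therefore nonnegative, and the first Griffiths
inequality gives $D_{bb'}\ge0$. Together with (\ref{eq:basic}) for $h_b=1$ and $\lambda=0$, this shows that
\begin{equation}
[D_{bb'}]\ge0,\qquad\sum_{b'}[D_{bb'}]\le\frac{T}{NK_{\min}},
\label{eq:sum}
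\end{equation}
where $K_{\min}$ is the lower bound of the $K_b$.

The critical energy correlation decays as $r^{-2}$ in the clean Ising model and as $r^{-2}/\ln r$ in the disordered one.\cite{Ludwig}
Neither function is summable in two dimensions. Hence $[D]$ cannot follow either law, with any nonzero amplitude, for any
$\epsilon>0$.

Now consider the correlation coefficient of the exchange energies of two colors,
\[
\rho=\frac{[\Cov(X^1,X^2)]}{[\Var X^1]}=\frac{C_+-C_-}{C_++(N-1)C_-}.
\]
Appendix \ref{AppA} shows that the full specific heat $C=[\Var H]/(T^2L^2)$ obeys $NC_+\le C\le N\kappa^2C_+$, with a
constant $\kappa$ that does not depend on $L$. Inserting (\ref{eq:main}) therefore gives
\begin{equation}
\rho\ \ge\ \frac{C_+}{C_++NC_*}\ \ge\ \frac{C}{C+N^2\kappa^2C_*}.
\label{eq:lock}
\end{equation}
\emph{If the specific heat diverges, however slowly, then $\rho\to1$.} Independent colors would have $\rho=0$. The double-logarithmic
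specific heat of Ref.\ \onlinecite{Zhu} is thus incompatible with a decoupling of the color energies.

\subsection{Polarization at strong coupling}

\emph{In every sample, at every temperature, and for all $i$ and $j$,}
\begin{align}
G_1^k\le G_k\le G_1&\quad\text{if all }K_b\le J_b,\label{eq:weak}\\
G_2\ge G_1&\quad\text{if all }K_b\ge J_b.\label{eq:strong}
\end{align}
The proof extends a conditioning argument that is familiar for two colors.\cite{Pfister}

The lower bound in (\ref{eq:weak}) follows from the second Griffiths inequality. For the upper bound, write
\[
G_k-G_{k+1}=\Big\langle(1-S_i^{k+1}S_j^{k+1})\prod_{\alpha\le k}S_i^\alpha S_j^\alpha\Big\rangle
\]
and fix color $k+1$. The other colors then have two-spin couplings $J_b+K_bs_b^{k+1}\ge0$ and four-spin couplings $K_b$. The
conditional average of the product is nonnegative, so $G_{k+1}\le G_k$.

For (\ref{eq:strong}), fix color 2 and introduce $\tilde S_i^\alpha=S_i^\alpha S_i^2$ for $\alpha\neq2$. These spins have
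two-spin couplings $K_b+J_bs_b^2\ge0$ and four-spin couplings $K_b$. Consequently,
\[
G_2-G_1=\langle(1-S_i^2S_j^2)\,\tilde S_i^1\tilde S_j^1\rangle\ge0 .
\]

By (\ref{eq:weak}), all products of colors acquire long-range order at the same temperature if $\epsilon\le1$. Disorder cannot open a
partially ordered phase there.

Inequality (\ref{eq:strong}) limits the range of Ising universality. Decoupled Ising colors require
$[G_1]=r^{-1/4+o(1)}$ and $[G_2]=r^{-1/2+o(1)}$, which is impossible for $\epsilon\ge1$. At $\epsilon=1$, both inequalities apply, and
the spin and polarization correlations are identical. The clean three-color transition is still of first order at this
coupling.\cite{Zhu} The decoupled Ising class therefore cannot describe the whole rounded first-order line.

\section{Renormalization-group results}
\label{Results}

\subsection{Scaling operators}

We now turn to trajectories of (\ref{eq:flow}) that approach the origin with $g,\Delta>0$. We use the standard one-loop
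rule.\cite{CardyBook} If $\mathcal E_p\mathcal E_q(r)\,\Phi(0)$ contains the term $c\,\Phi(0)/r^2$, then the coupling $u_{pq}$ adds
$c\,u_{pq}$ to the eigenvalue of the field conjugate to $\Phi$.

The fields $m_p$ conjugate to the energies thus obey
\[
dm_p/d\ell=m_p+\sum_{q\ne p}u_{pq}m_q .
\]
A field whose color sum vanishes in each replica has eigenvalue $1+\gamma_-$. A color-independent field whose replica sum vanishes has
eigenvalue $1+\gamma_+$, as does the temperature for $n\to0$. Here
\begin{equation}
\gamma_-=-g-\Delta,\qquad\gamma_+=(N-1)g-\Delta .
\end{equation}
Each of these symmetry sectors occurs only once among the energy operators, so there is no mixing. We define the scale
factors $Z_\pm=\exp\int_0^\ell\gamma_\pm\,d\ell'$.

An averaged thermal covariance is half the correlator of the difference between two replicas. The color-even and color-odd
energy correlations therefore decay as $Z_+^2/r^2$ and $Z_-^2/r^2$, with $\ell=\ln r$. Summing over distances, and setting $\ell=\ln L$, gives
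\begin{equation}
C_\pm\sim\int_0^{\ell}Z_\pm^2\,d\ell',\qquad dR/dT\sim L\,Z_+ .
\label{eq:CZ}
\end{equation}
The full specific heat has the same singularity as $C_+$.

Next, consider a product of $k=\sum_ak_a$ spin operators, with $k_a$ distinct colors in replica $a$. It contains
$P=k(k-1)/2$ pairs, of which $P_s=\sum_ak_a(k_a-1)/2$ lie within a replica. The Ising spin-spin-energy coefficient is $1/2$, so each
pair contributes $u_{pq}/4$ to the eigenvalue. This is Ludwig's argument,\cite{Ludwig} with two kinds of pairs. It gives
\begin{equation}
\Big[\prod_aG_{k_a}(r)\Big]\sim r^{-k/4}\exp\Big\{\frac12\int_0^{\ln r}(P\Delta+P_sg)\,d\ell\Big\}.
\label{eq:GZ}
\end{equation}
The polarization has $P=P_s=1$. For $M_p$ and its susceptibility $\chi_p$, we thus obtain
\begin{equation}
M_p\sim L^{-1/4}Z_-^{-1/4},\qquad\chi_p\sim L^{3/2}Z_-^{-1/2}.
\label{eq:MpZ}
\end{equation}

\subsection{Critical behavior: modified logarithmic corrections}

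\begin{table*}
\caption{Critical behavior of $N$ decoupled disordered Ising models and of the disordered Ashkin-Teller model. Here $\ell=\ln L$ for
finite-size quantities and $\ell=\ln r$ for correlation functions. Nonuniversal prefactors, and additive constants in the first row, are omitted.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
Quantity & $\epsilon=0$ & $\epsilon>0$\\
\hline
$C$ & $\ln\ell$ & $\ln\ell+\frac{2(N-1)}{N}\ln\ln\ell$\\
$C_-$ & $\ln\ell$ & $\mathrm{const}-\mathrm{const}/\ln\ell$\\
$r^2[D]$ & $\ell^{-1}$ & $\ell^{-1}(\ln\ell)^{-2}$\\
$L^{1/4}M_p$ & $\ell^{1/8}$ & $\ell^{1/8}(\ln\ell)^{1/4}$\\
$L^{-3/2}\chi_p$ and $r^{1/2}[G_2]$ & $\ell^{1/4}$ & $\ell^{1/4}(\ln\ell)^{1/2}$\\
$r^{1/2}[G_1^2]$ & $\ell^{1/4}$ & $\ell^{1/4}(\ln\ell)^{(N-1)/(2N)}$\\
$L^{-1}dR/dT$ & $\ell^{-1/2}$ & $\ell^{-1/2}\{1+\frac{N-1}{N\ln\ell}+\ldots\}$\\
$L^{1/8}M$ and $L^{-7/4}\chi$ & $1$ & $1$\\
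\end{tabular}
\end{ruledtabular}
\end{table*}

The asymptotic couplings are $\Delta\simeq1/(2\ell)$ and $g\simeq1/(N\ell\ln\ell)$, as found in Ref.\ \onlinecite{DF}. Although $g/\Delta$
vanishes, $g$ cannot be dropped from the scale factors because its integral diverges. Inequality (\ref{eq:main}) shows that this
has to happen. If the integral converged, $Z_-/Z_+$ would have a nonzero limit, and $C_-$ would diverge together with $C_+$.

Appendix \ref{AppB} integrates (\ref{eq:flow}) with arbitrary higher-order terms. The result is
\begin{align}
\Delta&=\frac1{2\ell}\Big\{1+\frac{2(N-1)}{N\ln\ell}+O\Big(\frac{\ln\ln\ell}{\ln^2\ell}\Big)\Big\},\label{eq:Delta}\\
\int^\ell\!\Delta\,d\ell'&=\frac12\ln\ell+\frac{N-1}N\ln\ln\ell+\mathrm{const}+o(1),\label{eq:intD}\\
\int^\ell\!g\,d\ell'&=\frac1N\ln\ln\ell+\mathrm{const}+o(1).\label{eq:intg}
\end{align}
Higher-order terms in any anomalous dimension are $O(\ell^{-2})$. They multiply the corresponding scale factor by
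$\mathrm{const}\times\{1+O(1/\ell)\}$ and do not affect what follows. To this accuracy $Z_+^2\propto\Delta$, and
\begin{equation}
Z_+\sim\ell^{-1/2},\qquad Z_-\sim\ell^{-1/2}(\ln\ell)^{-1}.
\end{equation}

Inserting these expressions into (\ref{eq:CZ})--(\ref{eq:MpZ}) yields Table \ref{tab}. In particular, with a nonuniversal amplitude $A$,
\begin{align}
C&=A\Big\{\ln\ln L+\frac{2(N-1)}N\ln\ln\ln L\Big\}+O(1),\\
M_p&\sim L^{-1/4}(\ln L)^{1/8}(\ln\ln L)^{1/4}.
\label{eq:Mp}
\end{align}
All moments of the correlation functions follow from
\begin{equation}
\Big[\prod_aG_{k_a}(r)\Big]\sim\frac{(\ln r)^{P/4}}{r^{k/4}}\,(\ln\ln r)^{\frac{(N-1)P+P_s}{2N}} .
\label{eq:moments}
\end{equation}
For $N=1$, this is Ludwig's result. For $N>1$, the number of colors is visible even in the correlations of a single color ($P_s=0$).
The ratio $[G_2]/[G_1^2]$, which equals one for independent colors, diverges as $(\ln\ln r)^{1/(2N)}$. The color-odd correlation $[D]$
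is just summable, in agreement with (\ref{eq:sum}).

The leading terms of (\ref{eq:old}) are unchanged, which explains why they fit the simulations well. The relation
$M_p\sim M^2$, however, does not hold. It already misses Ludwig's factor $(\ln L)^{1/8}$ at $\epsilon=0$, because the colors share
one disorder configuration. The last factor of (\ref{eq:Mp}) is due to the four-spin coupling.

At a distance $t$ from the transition, the flow stops at the correlation length $\xi$ given by $|t|\,\xi Z_+\sim1$.
In the ordered phase, Eq.\ (\ref{eq:MpZ}) with $L$ replaced by $\xi$ becomes
\begin{equation}
M_p\sim(|t|Z_+/Z_-)^{1/4}\sim\big(|t|\ln\ln|1/t|\big)^{1/4}.
\end{equation}

\subsection{Crossover and saturation of the exact bound}

The asymptotic laws emerge very slowly, so a comparison with simulations requires the full crossover. At one loop, the flow
(\ref{eq:flow}) reads $d\ln g/d\ell=\gamma_++\gamma_-$ and $d\ln\Delta/d\ell=2\gamma_+$. Therefore
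\[
g=g_0Z_+Z_-,\qquad\Delta=\Delta_0Z_+^2 .
\]
The ratio $B=Z_+/Z_-$ obeys $d\ln B/d\ell=Ng$, or equivalently
\begin{equation}
\frac{dB}{d\ell}=Ng_0Z_+^2,\qquad\frac{d(1/B)}{d\ell}=-Ng_0Z_-^2 .
\label{eq:B}
\end{equation}
With $w_0=\Delta_0/g_0$, we have $\Delta/g=w_0B$ and $d\ln Z_-/dB=-(1+w_0B)/(NB)$. Integration gives
\begin{align}
Z_-&=B^{-1/N}e^{-w_0(B-1)/N},\label{eq:Zm}\\
\ell&=\frac1{Ng_0}\int_1^Bx^{-2+2/N}e^{2w_0(x-1)/N}dx .\label{eq:ell}
\end{align}
These equations parametrize Cardy's trajectories and determine all the scale factors along them.

For weak random bonds, the bare couplings follow from the lattice model. The critical Ising bond energy is
$s_b-\langle s_b\rangle\simeq\mathcal E/\pi$.\cite{Hecht} There are two bonds per site. Matching (\ref{eq:H}) and the second cumulant of
the disorder to (\ref{eq:action}) thus gives, to lowest order,
\begin{equation}
g_0=\frac{4K}{\pi T},\qquad\Delta_0=\frac{4\,[(J_b-\bar J)^2]}{\pi T^2}.
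\label{eq:bare}
\end{equation}
The same normalization fixes the prefactor of $C_\pm$ in (\ref{eq:CZ}) to be $(8/\pi)(\bar J/T)^2$, which equals $Ng_0C_*$. The integrals
then follow from (\ref{eq:B}),
\begin{equation}
C_+=C_*(B-1),\qquad C_-=C_*(1-1/B).
\label{eq:sat}
\end{equation}
These are the leading terms for $g_0\to0$ at fixed $g_0\ell$ and $w_0$. They satisfy
\[
1/C_-=1/C_++1/C_* .
\]
The weak-coupling theory therefore turns the lattice inequality (\ref{eq:main}) into an equality at every scale, including its
numerical constant. This is an independent check of both calculations, and it indicates that (\ref{eq:main}) is optimal.
It also shows that $C_-$ saturates at $2\bar J/(N\epsilon T_c)$ to leading order, whatever the ratio $\Delta_0/g_0$.

\subsection{Comparison with the random-bond simulations}

Reference \onlinecite{Zhu} includes one three-color system with both weak coupling and weak disorder. It has $J_b=6/5$ or $4/5$ with equal
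probability, $K=0.1$, and $T_c=2.55625$. Its effective polarization exponents for $96\le L\le1600$ and its effective $\nu$ differ from
the Ising values. These deviations were attributed there to logarithmic corrections and to an incomplete crossover. We can now calculate them.

Equation (\ref{eq:bare}) gives $g_0=0.0498$ and $\Delta_0=0.0078$. With $\ell=\ln L$, Eq.\ (\ref{eq:ell}) yields $B=2.08$ at $L=96$ and
$B=3.39$ at $L=1600$. Over this interval, $\ell$ grows by $2.81$, $\ln Z_-$ drops by $0.231$, and $\ln Z_+$ grows by $0.257$. The average
slopes of (\ref{eq:CZ}) and (\ref{eq:MpZ}) then give the following effective exponents.
\begin{center}
\begin{tabular}{lccc}
\hline\hline
 & Ising & Present theory & Ref.\ \onlinecite{Zhu}\\
\hline
$\beta_p/\nu$ & $1/4$ & $0.229$ & $0.230(1)$\\
$\gamma_p/\nu$ & $3/2$ & $1.54$ & $1.53(1)$\\
$\nu$ & $1$ & $0.92$ & $0.93(2)$\\
\hline\hline
\end{tabular}
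\end{center}
No parameter has been fitted. We expect higher orders and the arbitrary additive constant in $\ell$ to change the deviations from the
Ising values by about ten percent. Decoupled colors with the same disorder would give $\beta_p/\nu\approx0.248$ and $\nu>1$. The
comparison tests the crossover functions. It does not test the asymptotic powers of $\ln\ln L$, which lie far beyond these sizes.

The local exponent is $1/\nu_{\rm eff}=1+g(N-1-w_0B)$. It violates the asymptotic bound\cite{CCFS} $\nu\ge1$ as long as $w_0B<N-1$. For the
system above, Eq.\ (\ref{eq:ell}) places the end of this transient at $L\sim10^7$.

Color locking, in contrast, should be easy to observe. Equation (\ref{eq:sat}) gives $\rho=(B-1)/(B+N-1)$, which is about $0.4$ at $L=1600$.

\section{Conclusions}
\label{Conclusions}

We have proved that the color-odd specific heat of the disordered Ashkin-Teller model is bounded for every positive four-spin coupling.
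A divergent specific heat therefore locks the energy fluctuations of the colors together. We have also proved that decoupled Ising
exponents cannot occur for $\epsilon\ge1$. At weak coupling, the renormalization group saturates the first bound and yields the
corrections listed in Table \ref{tab}.

These results refine the classification of disorder-rounded transitions. At weak coupling, the power laws are the same for all $N$,
but the logarithmic corrections are not. Equation (\ref{eq:moments}) distinguishes every $N$ from every other, and in particular from the
disordered Ising model. The four-spin coupling flows to zero, but too slowly to be forgotten.

The proof of (\ref{eq:basic}) uses only color symmetry and $K_b>0$. It applies on any lattice. It also applies to any bounded bond energy $s_b$,
since the diagonal term $K_bs_b^2/2$ can be absorbed into $z$. For coupled Potts models,\cite{Pujol} or in $d$ dimensions, it implies that the
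color-odd energy has scaling dimension at least $d/2$.

Two questions remain open. The Ising exponents at weak coupling still rest on the renormalization group, and we have not proved them.
In addition, (\ref{eq:strong}) excludes the decoupled Ising class at $\epsilon=1$ but does not identify the class that takes its place.

\appendix

\section{Comparison of $C$ and $C_+$}
\label{AppA}

We use Ginibre's duplicated variables.\cite{GKS} Write two independent copies of a ferromagnet as $\sigma$ and $\sigma\tau$. For fixed $\tau$, the spins
$\sigma$ form a ferromagnet $\langle\ldots\rangle_\tau$ with couplings $j_A(1+\tau_A)\ge0$. If $\mathbb E$ denotes the average over $\tau$, then
\begin{equation}
\Cov(\sigma_A,\sigma_F)=\tfrac12\,\mathbb E\big\{(1-\tau_A)(1-\tau_F)\langle\sigma_A\sigma_F\rangle_\tau\big\}.
\label{eq:dup}
\end{equation}
Take $\sigma_F=s_b^\alpha s_b^{\alpha'}$. The factor $1-\tau_F$ is nonzero only if exactly one of the two bond variables differs between the copies.
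Suppose that this is $s_b^\alpha$. Then $s_b^{\alpha'}$ has the coupling $2J_b/T$, so $\langle s_b^{\alpha'}\rangle_\tau\ge\tanh(2J_b/T)$. The second
Griffiths inequality gives
\[
\langle\sigma_As_b^\alpha\rangle_\tau\ge\langle\sigma_A\sigma_F\rangle_\tau\tanh(2J_b/T).
\]
The other case is symmetric. All terms in (\ref{eq:dup}) are nonnegative, so
\[
\Cov(\sigma_A,s_b^\alpha s_b^{\alpha'})\le\coth(2J_b/T)\,\Cov(\sigma_A,s_b^\alpha+s_b^{\alpha'}).
\]
Let $Y=\sum_{b,\alpha}J_bs_b^\alpha$, and let
\[
\kappa=1+(N-1)\sup\{(K_b/J_b)\coth(2J_b/T)\},
\]
where the supremum runs over the allowed couplings. Summing over bonds and color pairs, we find
\[
\Cov(\sigma_A,Y)\le\Cov(\sigma_A,-H)\le\kappa\Cov(\sigma_A,Y).
\]
Both $Y$ and $-H$ are sums of spin products with positive coefficients. Applying the last line twice therefore gives
$\Var Y\le\Var H\le\kappa^2\Var Y$. Since $[\Var Y]=NT^2L^2C_+$, this proves $NC_+\le C\le N\kappa^2C_+$.

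\section{Asymptotic flow to all orders}
\label{AppB}

Let $w=\Delta/g$ and $\tilde r=r_\Delta-r_g$. The flow equations (\ref{eq:flow}) become
\begin{align}
dw/d\ell&=N\Delta+\tilde rw,\label{eq:w}\\
d(1/\Delta)/d\ell&=2-2(N-1)/w-r_\Delta/\Delta .\label{eq:invD}
\end{align}
Consider the region $w\ge2N$, $0<\Delta\le\delta$, with a small constant $\delta$. By (\ref{eq:Zm}) and (\ref{eq:ell}), every one-loop trajectory with
$g_0,\Delta_0>0$ enters it. This initial stage is perturbative if the couplings stay small. For $\Delta_0\lesssim g_0$, the condition is
$g_0(g_0/\Delta_0)^{(N-2)/N}\ll1$.

Inside the region, $r_g$ and $r_\Delta$ are $O(\Delta^2)$. For small $\delta$, the right side of (\ref{eq:invD}) lies between 1 and 3, and the right side of
(\ref{eq:w}) is positive at $w=2N$. The trajectory therefore stays in the region, and $\ell\Delta$ remains between two positive constants at large $\ell$.
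It follows that $r_g,r_\Delta=O(\ell^{-2})$.

Define $U=\exp\int_\ell^\infty\tilde r\,d\ell'=1+O(1/\ell)$. Equation (\ref{eq:w}) reads $d(wU)/d\ell=N\Delta U$, so
\begin{equation}
w=N\int^\ell\Delta\,d\ell'+O(1).
\label{eq:ws}
\end{equation}
Thus $w$ is of order $\ln\ell$, and (\ref{eq:invD}) gives $1/\Delta=2\ell+O(\ell/\ln\ell)$. Inserting this into (\ref{eq:ws}) yields
\[
w=(N/2)\ln\ell+O(\ln\ln\ell).
\]
Integrating (\ref{eq:invD}) once more with this $w$ gives
\[
\frac1\Delta=2\ell\Big\{1-\frac{2(N-1)}{N\ln\ell}+O\Big(\frac{\ln\ln\ell}{\ln^2\ell}\Big)\Big\},
\]
which is (\ref{eq:Delta}). The error term of (\ref{eq:Delta}) is integrable with respect to $d\ell/\ell$, and (\ref{eq:intD}) follows. Finally,
$d\ln w/d\ell=Ng+\tilde r$ implies $N\int^\ell g\,d\ell'=\ln w+\mathrm{const}+O(1/\ell)$, which is (\ref{eq:intg}).

\begin{thebibliography}{99}
\bibitem{ImryMa} Y. Imry and S.-k. Ma, Phys. Rev. Lett. \textbf{35}, 1399 (1975); Y. Imry and M. Wortis, Phys. Rev. B \textbf{19}, 3580 (1979); K. Hui and A. N. Berker, Phys. Rev. Lett. \textbf{62}, 2507 (1989).
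\bibitem{AW} M. Aizenman and J. Wehr, Phys. Rev. Lett. \textbf{62}, 2503 (1989).
\bibitem{AT} J. Ashkin and E. Teller, Phys. Rev. \textbf{64}, 178 (1943).
\bibitem{GrestWidom} G. S. Grest and M. Widom, Phys. Rev. B \textbf{24}, 6508 (1981).
\bibitem{Fradkin} E. Fradkin, Phys. Rev. Lett. \textbf{53}, 1967 (1984); R. Shankar, Phys. Rev. Lett. \textbf{55}, 453 (1985).
\bibitem{DD84} V. S. Dotsenko and Vl. S. Dotsenko, J. Phys. A \textbf{17}, L301 (1984).
\bibitem{Murthy} G. N. Murthy, Phys. Rev. B \textbf{36}, 7166 (1987).
\bibitem{Cardy} J. Cardy, J. Phys. A \textbf{29}, 1897 (1996). Our couplings are four times those of this reference.
\bibitem{Bellafard} A. Bellafard, H. G. Katzgraber, M. Troyer, and S. Chakravarty, Phys. Rev. Lett. \textbf{109}, 155701 (2012).
\bibitem{Zhu} Q. Zhu, X. Wan, R. Narayanan, J. A. Hoyos, and T. Vojta, Phys. Rev. B \textbf{91}, 224201 (2015), arXiv:1504.00408.
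\bibitem{DD83} V. S. Dotsenko and Vl. S. Dotsenko, Adv. Phys. \textbf{32}, 129 (1983); B. N. Shalaev, Phys. Rep. \textbf{237}, 129 (1994).
\bibitem{Ludwig} A. W. W. Ludwig, Nucl. Phys. B \textbf{285}, 97 (1987); \textbf{330}, 639 (1990).
\bibitem{HTPV} M. Hasenbusch, F. Parisen Toldin, A. Pelissetto, and E. Vicari, Phys. Rev. E \textbf{78}, 011110 (2008).
\bibitem{IbrahimVojta} A. K. Ibrahim and T. Vojta, arXiv:1602.04508.
\bibitem{DF} M. Dudka and A. A. Fedorenko, Condens. Matter Phys. \textbf{20}, 13603 (2017).
\bibitem{Delfino} G. Delfino, arXiv:2408.04548; Y. Makoudi and G. Delfino, arXiv:2605.29810.
\bibitem{OpenAI} OpenAI, \emph{Quenched SLE$_3$ limits for general weak random-bond Ising models} and \emph{Logarithmic Relative Fluctuations in the Weakly Disordered Planar Ising Model}, preprints (2026), github.com/openai/math. The second assumes certain estimates for the clean model.
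\bibitem{GKS} R. B. Griffiths, J. Math. Phys. \textbf{8}, 478 (1967); D. G. Kelly and S. Sherman, J. Math. Phys. \textbf{9}, 466 (1968); J. Ginibre, Commun. Math. Phys. \textbf{16}, 310 (1970).
\bibitem{FSS} J. Fr\"ohlich, B. Simon, and T. Spencer, Commun. Math. Phys. \textbf{50}, 79 (1976).
\bibitem{EAM} R. Eldan, Probab. Theory Relat. Fields \textbf{176}, 737 (2020); A. El Alaoui and A. Montanari, IEEE Trans. Inf. Theory \textbf{68}, 7423 (2022).
\bibitem{Pfister} For correlation inequalities in the two-color model, see C. E. Pfister, J. Stat. Phys. \textbf{29}, 113 (1982); Y. Aoun, M. Dober, and A. Glazman, Commun. Math. Phys. \textbf{405}, 37 (2024).
\bibitem{CardyBook} J. Cardy, \emph{Scaling and Renormalization in Statistical Physics} (Cambridge University Press, 1996), Chap.~5.
\bibitem{Hecht} R. Hecht, Phys. Rev. \textbf{158}, 557 (1967).
\bibitem{CCFS} J. T. Chayes, L. Chayes, D. S. Fisher, and T. Spencer, Phys. Rev. Lett. \textbf{57}, 2999 (1986).
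\bibitem{Pujol} P. Pujol, Europhys. Lett. \textbf{35}, 283 (1996).
\end{thebibliography}

\end{document}
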